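\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\full}{\overset{\leftrightarrow}{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Veering branched surfaces for all drilled geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the veering branched surface of the geodesic flow of a closed hyperbolic 2-orbifold, drilled along any collection of closed orbits relative to which there are no perfect fits. We also list the tetrahedra of the dual triangulation in terms of the curves. This removes all the restrictions on the curves in constructions of Tsang. For the full lift of a filling multicurve with self-intersection number $\iota$ on a surface, there are at most $4\iota(4\iota-3)$ tetrahedra, and we determine when equality holds. Finally, we show that both of Tsang's families contain infinitely many non-geometric triangulations.
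\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov flow with no perfect fits relative to a finite set of closed orbits determines a veering triangulation of the complement of those orbits. This is due to Agol and Gu\'eritaud (\cite{Ago11}, \cite{Gue16}, \cite[Section 4]{LMT23}). Their construction takes place in the orbit space, and for a given flow it is usually hard to see what the triangulation is, or where it sits in the manifold.

Tsang \cite{Tsa23} took up this problem for the geodesic flow of a hyperbolic orbifold $S$, drilled along the full lift $\full$ of a collection of geodesics $c$. He built the dual \emph{veering branched surfaces} in two settings:
\begin{itemize}
\item $S$ has genus zero and $c$ is a simple curve through all the cone points. Here the result descends to a Montesinos link complement \cite[Construction 1.1]{Tsa23}.
\item $S$ is a surface, $c$ has no triple points, and all complementary regions are polygons with at least four sides \cite[Construction 1.2]{Tsa23}.
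\end{itemize}
Some further full lifts are treated in \cite[Remarks 6.4 and 6.5]{Tsa23}. On the other hand, he showed that the lift $\vec c$ of a collection of \emph{oriented} geodesics leaves no perfect fits exactly when every oriented closed geodesic meets $c$ positively somewhere. We call such $c$ \emph{positively filling}. In \cite[Section 7]{Tsa23} he asks for an explicit construction in this generality. Our first theorem provides one.

Let $\ell$ be an oriented geodesic in $\HH$ running from $\ell^-$ to $\ell^+$, and let $v\in T^1\HH$. Measuring visual angles from the base point of $v$, put
\[
\delta(v,\ell)=\max\{\angle(v,\ell^+),\ \angle(-v,\ell^-)\}.
\]

\begin{thm}\label{thm:vbs}
Let $S=\HH/\Gamma$ be a closed hyperbolic orbifold, let $c$ be a positively filling collection of oriented closed geodesics, and let $\LL$ be the set of their lifts to $\HH$. Set
\[
\widetilde B=\{v\in T^1\HH:\ \min_{\ell\in\LL}\delta(v,\ell)\text{ is attained at least twice}\}.
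\]
Then $B=\widetilde B/\Gamma$ is a special spine of $T^1S\setminus\vec c$. Wherever the regions nearest to three elements of $\LL$ meet, smooth $B$ so that the cusp lies in the region of the element whose backward endpoint is between the other two. The result is the veering branched surface dual to the veering triangulation $\Delta$ of the geodesic flow drilled along $\vec c$.
\end{thm}

The hypothesis cannot be weakened, since without it there are perfect fits and $\Delta$ does not exist. The formula commutes with isometries, so it covers nonorientable $S$ and the Montesinos quotients as well; see Section \ref{sec:geod}.

Tsang leaves the dual triangulations undescribed even in his two settings. In Theorem \ref{thm:list} we list the tetrahedra of $\Delta$ for every positively filling $c$, using only the cyclic order of the endpoints of $\LL$. For full lifts the answer takes the following form. The complementary polygons are replaced by \emph{chambers}, which are the vertices of the cube complex dual to $\LL$. A chamber has finitely many \emph{sides} $A_i\in\LL$, indexed cyclically with some period $N$, and $f(i)$ is the index of the last side after $A_i$ that crosses it. A bar denotes reversal of orientation.

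\begin{thm}\label{thm:blocks}
For the full lift of any filling $c$, the tetrahedra of the lift of $\Delta$ to $T^1\HH\setminus\vec\LL$ are the quadruples $\{A_i,A_{i+1},\bar A_j,\bar A_{j+1}\}$, taken over all chambers and all $(i,j)\in\mathbb Z^2/(N,N)$ with
\begin{equation}\label{eq:block}
f^2(i)\le j,\qquad f(j)<i+N,\qquad f(j+1)\le i+N.
\end{equation}
Each tetrahedron is listed once, and two are glued when they have three vertices in common.
\end{thm}

In Tsang's second setting $f(i)=i+1$, and \eqref{eq:block} recovers his count of $n(n-3)$ tetrahedra for each $n$-gon. In general it gives a bound that is sharp in every genus.

\begin{thm}\label{thm:bound}
Let $c$ be a filling collection of closed geodesics with self-intersection number $\iota$ on a closed oriented hyperbolic surface $S$. The veering triangulation of $T^1S\setminus\full$ has at most $4\iota(4\iota-3)$ tetrahedra. Equality holds if and only if $c$ has only double points and its complement is a single disc.
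\end{thm}

In \cite[Appendix B]{Tsa23}, Tsang reports that those of his Montesinos triangulations which appear in the census are geometric, and raises the question of whether all the triangulations he constructs are. The answer is negative in both settings.

\begin{thm}\label{thm:nongeom}
\leavevmode
\begin{enumerate}
\item If $p,q,r$ are all sufficiently large, the veering triangulation of the complement of the Montesinos link $M(\frac1p+1,\frac1q-1,\frac1r-1)$ coming from the geodesic flow is not geometric.
\item There are infinitely many pairs $(S,c)$, where $S$ is a closed oriented surface and $c$ has only double points and $(n\geq 4)$-gons as complementary regions, for which the veering triangulation of $T^1S\setminus\full$ is not geometric.
\end{enumerate}
\end{thm}

We now compare with other work. Theorem \ref{thm:vbs} is modelled on Gu\'eritaud's use of Delaunay cellulations by squares for suspension flows \cite{Gue16}. The observation added here is that a rectangle in the space of geodesics has a canonical center in $T^1\HH$ and a canonical radius. Parlak and Segerman \cite{PS26} have an algorithm that drills a further orbit out of a given veering triangulation. Starting from Tsang's examples it computes, one at a time, the triangulations for collections that contain one of his. General results on positioning a veering triangulation relative to its flow are in \cite{LMT23} and \cite{Tsa26}. Dehornoy and Liechti \cite{DL19} found invariant train tracks for certain full lifts whose polygons have at least five sides. Non-geometric veering triangulations were first found by computer \cite{HIS16}, and they are generic among mapping tori \cite{FTW20}. Our proof of Theorem \ref{thm:nongeom} uses no machine computation.

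The paper is organized as follows. Section \ref{sec:bg} contains background. Theorem \ref{thm:vbs} is proved in Section \ref{sec:vbs}, Theorems \ref{thm:blocks} and \ref{thm:bound} in Section \ref{sec:tri}, and Theorem \ref{thm:nongeom} in Section \ref{sec:geom}. Section \ref{sec:q} lists some questions.

{\bf Notational conventions.}
\begin{itemize}
\item Arcs of $S^1=\partial\HH$ are run anticlockwise. An arc $A$ starts at $A^-$ and ends at $A^+$. Lengths of arcs refer to a fixed identification $S^1=\mathbb R/\mathbb Z$.
\item Closure and interior are written $\cl$ and $\intr$.
\item Statements in \cite{Tsa23} are numbered as in its arXiv version.
\end{itemize}

\section{Background}\label{sec:bg}

\subsection{Veering triangulations}

A \emph{transverse taut structure} on an ideal triangulation chooses a top edge and an opposite bottom edge in each tetrahedron. Each edge must be the top of exactly one tetrahedron and the bottom of exactly one. Each face must contain the top edge of the tetrahedron on one side and the bottom edge of the tetrahedron on the other. The triangulation is \emph{veering} if its edges are colored red and blue so that the four remaining edges of each tetrahedron alternate in color, with the same handedness in all tetrahedra.

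Ideal triangulations are dual to \emph{special spines} \cite[Section 1.1]{Mat07}. These are spines locally modelled on a plane, a tripod times a line, or the cone on the 1-skeleton of a tetrahedron, whose strata are open cells.

The dual spine of a veering triangulation has a smoothing, called the \emph{unstable} or \emph{dual veering branched surface} \cite[Definition 2.4 and Proposition 3.2]{Tsa23}. In a tetrahedron it contains a smooth quadrilateral meeting the top edge, the bottom edge, and the two side edges colored like the top. Two triangles, dual to the remaining edges, merge into the quadrilateral in the direction of the bottom edge.

The Agol--Gu\'eritaud triangulation of a drilled flow is built from the maximal rectangles in the orbit space whose interiors miss the drilled orbits. Each gives a tetrahedron whose vertices are the four drilled orbits on its boundary, and these tetrahedra are glued along common triples \cite[Section 4]{LMT23}. By the correspondence theorem of \cite{TsaTh}, applying this construction to the flow of a veering triangulation returns that triangulation. So the triangulations of \cite{Tsa23} are isomorphic to instances of our $\Delta$. We use this fact only to interpret our results.

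\subsection{Geodesic flows}\label{sec:geod}

Let $\Gamma$ be a discrete cocompact group of isometries of $\HH$. A collection $c$ of oriented closed geodesics amounts to a set $\LL$ of oriented axes consisting of finitely many $\Gamma$-orbits. We call the elements of $\LL$ \emph{lines}. Full lifts are the case $\LL=\bar\LL$. We also allow $\Gamma$ to contain reflections, provided that each mirror belongs to $\LL$ with both orientations. Then $\Gamma$ acts freely on
\[
X=T^1\HH\setminus\vec\LL,
\]
preserving its orientation, and we write $M=X/\Gamma$. If $\Gamma$ is the $(p,q,r)$ triangle reflection group and $\LL$ is its set of mirrors, then $M$ is the link complement in Theorem \ref{thm:nongeom}(1); see \cite[Section 2.4]{Tsa23}.

Let $\GG\subset S^1\times S^1$ be the space of oriented geodesics, with coordinates $(\ell^-,\ell^+)$. A \emph{box} is a product $I\times J\subset \GG$ of disjoint nondegenerate closed arcs. The orbit space of the geodesic flow is the universal cover of $\GG$, and its rectangles are the lifts of boxes. A box is \emph{empty} if its interior misses $\LL$.

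The set $\LL$ is closed and discrete in $\GG$. Two axes of a discrete group that share an endpoint coincide up to orientation. In particular, \emph{each side of a box contains at most one line}.

Tsang's characterization of perfect fits \cite[Theorem A.2]{Tsa23}, applied to an oriented surface covering $S$, says that $c$ is positively filling if and only if the following holds.
\begin{itemize}
\item[$(*)$] If $I,J$ are disjoint nonempty open arcs with a common endpoint, then $I\times J$ contains a line.
\end{itemize}
For full lifts this says that $c$ is filling. We assume $(*)$ from now on.

\section{Geodesic flows I: The branched surface}\label{sec:vbs}

\subsection{The manifold as a space of boxes}

For $v\in T^1\HH$ and $0<r<\frac\pi2$, the set
\[
R(v,r)=\{\ell\in\GG:\delta(v,\ell)\le r\}
\]
is a box. Every box $I\times J$ arises exactly once in this way. Indeed, the base point of $v$ has to be the intersection of the diagonals of the ideal quadrilateral with vertices $\partial I\cup\partial J$, and $v$ has to bisect the angle $2r$ which faces $J$. So the space of boxes is equivariantly homeomorphic to $T^1\HH\times(0,\frac\pi2)$.

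Let $\rho(v)=\inf_{\ell\in\LL}\delta(v,\ell)$. Applying $(*)$ to the open half circles centered at $-v$ and $v$ gives $\rho(v)<\frac\pi2$. Boxes are compact, so $\rho$ is locally the minimum of finitely many continuous functions. It vanishes exactly on $\vec\LL$.

Hence $v\mapsto R(v,\rho(v))$ identifies $X$ with \emph{the space of empty boxes that have a line on their boundary}. We use this identification throughout. Put
\[
V_\ell=\{R\in X:\ell\in R\},\qquad X_\tau=\{R\in X:R\cap\LL=\tau\}.
\]
Then $\widetilde B$ is the union of the $X_\tau$ with $|\tau|\ge2$, and always $|\tau|\le4$. As $\widetilde B$ is closed in $T^1\HH$, its quotient $B$ is compact. The backward endpoints of the lines in a box $I\times J$ are linearly ordered along $I$. This is the order meant in Theorem \ref{thm:vbs}.

\begin{lemma}\label{lem:local}
Near a point of $X_\tau$ with $|\tau|=k$, the space $X$ is homeomorphic to $\partial\big((-\infty,0]^k\big)\times\mathbb R^{4-k}$, with the sets $V_\ell$, $\ell\in\tau$, corresponding to the facets.
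\end{lemma}

\begin{proof}
Use the outward displacements $u_1,\dots,u_4$ of the four sides as coordinates on nearby boxes. These boxes contain no line outside $\tau$. For $\ell\in\tau$ let $m_\ell$ be the minimum of the $u_i$ over the one or two sides containing $\ell$. A nearby box contains $\ell$ if and only if $m_\ell\ge0$, and contains it in its interior if and only if $m_\ell>0$. Thus $X$ is given by $\max_\ell m_\ell=0$.

Different lines involve different sides, and $(u_i,u_j)\mapsto(\min(u_i,u_j),u_i-u_j)$ is a homeomorphism of $\mathbb R^2$. So the $m_\ell$ are part of a coordinate system.
\end{proof}

For $k=2,3,4$ these are the three local models of a special spine. The same picture of a union of orthants underlies the Scarf complex of a monomial ideal \cite{BPS98}.

\begin{lemma}\label{lem:cells}
If $|\tau|=k\ge2$ and $X_\tau\ne\emptyset$, then $X_\tau$ is an open $(4-k)$-cell with trivial stabilizer.
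\end{lemma}

\begin{proof}
There is a unique smallest box $R_\tau$ containing $\tau$. Its first factor is the smallest arc that contains the backward endpoints of $\tau$ and misses the forward ones, and its second factor is described symmetrically. It belongs to $X_\tau$. The stabilizer of $\tau$ fixes this point of $X$, so it is trivial.

Every other element of $X_\tau$ is obtained from $R_\tau$ by pushing sides outwards while keeping $\tau$ on the boundary. If $k=4$, no side can be pushed.

If $k=3$, exactly one line is at a corner of $R_\tau$. We may push either of the two sides at that corner, but not both. By $(*)$, each push reaches a fourth line before the two factors touch. So $X_\tau$ is an open interval.

If $k=2$, the lines are at opposite corners, and at each of these corners we may push one of the two sides. Record each push by a real number whose sign says which side was used. This identifies $X_\tau$ with an open subset of $\mathbb R^2$ that is star-shaped about the origin, hence with an open disc.
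\end{proof}

\begin{lemma}\label{lem:product}
There is a homeomorphism $(V_\ell\cap\widetilde B)\times(0,1]\to V_\ell$ which is the inclusion at level $1$ and is equivariant under the stabilizer of $\ell$.
\end{lemma}

\begin{proof}
Take $\ell$ to run from $0$ to $\infty$ in the upper half plane, and give $m\in\GG$ the coordinates $(m^-,1/m^+)$. A box containing $\ell$ becomes a Euclidean rectangle containing the origin. The stabilizer of $\ell$ acts linearly, so it commutes with the dilations $R\mapsto sR$.

Let $R\in V_\ell$ and $s<1$. Then $sR$ meets $\partial R$ only in the sides through $\ell$, and these contain no other line. So $sR\in X_{\{\ell\}}$.

Conversely, let $R\in X_{\{\ell\}}$, and increase $s$ for as long as $sR$ is a box. Some $sR$ contains a second line, since otherwise the union of their interiors would violate $(*)$. The first such box lies in $V_\ell\cap\widetilde B$. The corresponding value of $s$ depends continuously on $R$, because the other lines are discrete and lie off the coordinate axes. Hence $(R,s)\mapsto sR$ is the required homeomorphism.
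\end{proof}

\subsection{Proof of Theorem \ref{thm:vbs}}

By the three lemmas, $B$ is a special spine of $M$. Let $\Delta$ be the dual ideal triangulation and let $\widetilde\Delta$ be its lift to $X$. The simplices of $\widetilde\Delta$ are the sets $\tau$ with $X_\tau\ne\emptyset$, and incidence is inclusion. The tetrahedra are thus the maximal empty boxes, glued along common triples. So $\Delta$ is the Agol--Gu\'eritaud triangulation. We recall its veering structure in order to identify the smoothing.

Label the vertices of a maximal box $\ell_1,\dots,\ell_4$, where
\[
\ell_1^-=I^-,\qquad \ell_2^+=J^-,\qquad \ell_3^-=I^+,\qquad \ell_4^+=J^+ .
\]
\emph{This labelling orients all tetrahedra coherently.} Indeed, the space of boxes is oriented by the coordinates $(I^-,J^-,I^+,J^+)$. The connected manifold $X$ is oriented as part of the boundary of the set of empty boxes, and in these coordinates that set is the same orthant near every maximal box.

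Take $\ell_2\ell_4$ as the top edge and $\ell_1\ell_3$ as the bottom edge. An edge $\tau$ is the top of exactly one tetrahedron, found by extending the first factor of $R_\tau$ as far as possible in both directions. Extending the second factor instead gives the one tetrahedron of which it is the bottom. The condition on faces follows from the case $k=3$ of Lemma \ref{lem:cells}, where one push extends the first factor and the other extends the second.

Color an edge according to whether its two lines cross. The pairs $\ell_2\ell_3$ and $\ell_4\ell_1$ always cross, while $\ell_1\ell_2$ and $\ell_3\ell_4$ never do. So this is a veering structure.

Finally, order the four lines by their backward endpoints. The order is $\ell_1,\ell_2,\ell_4,\ell_3$ if $\ell_2$ and $\ell_4$ cross, and $\ell_1,\ell_4,\ell_2,\ell_3$ if they do not. In both cases the rule in the theorem makes smooth the quadrilateral separating the first two lines from the last two. This is the quadrilateral through the side edges colored like the top. The other two sectors merge into it towards the sector dual to $\ell_1\ell_3$. So the smoothing is that of the unstable branched surface. \qed

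\section{Geodesic flows II: The triangulation}\label{sec:tri}

\subsection{Chambers and gaps}

In this section we identify an oriented geodesic $A$ with the open arc $(A^-,A^+)$ on its right. Then $\bar A$ is the complementary open arc. If one arc of $\LL\cup\bar\LL$ properly contains another, it contains the closure of the other, since the two share no endpoint.

\begin{defn}
A \emph{chamber} is a subset $\omega\subset\LL\cup\bar\LL$ which contains exactly one of $A,\bar A$ for each $A$, is closed under passing to smaller arcs of $\LL\cup\bar\LL$, and contains all sufficiently short arcs of $\LL\cup\bar\LL$. Its maximal arcs are its \emph{sides}.
\end{defn}

Chambers are the vertices of Sageev's cube complex \cite{Sag95}. For example, the arcs facing away from a complementary polygon $F\subset\HH$ form a chamber $\omega_F$. No two arcs $A,C$ of a chamber cover $S^1$, as that would give $\bar A\subset C$.

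Let $\mathcal F$ be $\omega\cap\LL$ or $\omega\cap\bar\LL$. By $(*)$, every point of $S^1$ lies in arbitrarily short arcs of $\mathcal F$. By the Lebesgue number lemma, very short arcs are not maximal in $\mathcal F$. Arcs with very short complement do not belong to $\mathcal F$. So $\mathcal F$ has finitely many maximal arcs. They cover $S^1$ and are cyclically ordered, and consecutive ones $A,A'$ overlap in $(A'^-,A^+)$.

\begin{lemma}\label{lem:consec}
Let $A,A'\in\mathcal F$ cross, with $A\cap A'=(A'^-,A^+)$. They are consecutive maximal arcs if and only if no arc of $\mathcal F$ contains $\cl(A\cap A')$.
\end{lemma}

\begin{proof}
An arc properly containing $A$ or $A'$ contains $\cl(A\cap A')$. If $A$ and $A'$ are both maximal, the maximal arcs containing $\cl(A\cap A')$ are exactly those strictly between them.
\end{proof}

The lines crossing a given $A$ fall into finitely many orbits under the translations of $\Gamma$ along $A$. So their endpoints in $\bar A$ form a discrete subset of $\bar A$, which accumulates at both ends.

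\begin{defn}
A \emph{gap} is a pair $(A,G)$, where $A\in\LL$ and $G$ is a component of the complement of this discrete subset in $\bar A$. Choose $\xi\in G$, and define $\omega(A,G)$ to be the set of arcs of $\LL\cup\bar\LL$, other than $\bar A$, which contain at most one of the three points $A^-,A^+,\xi$.
\end{defn}

The position of $\xi$ matters only for arcs that cross $A$, so this set does not depend on the choice of $\xi$. It is a chamber having $A$ as a side. There are finitely many gaps up to the action of the orientation preserving subgroup of $\Gamma$, so the next theorem is a finite description of $\Delta$.

\begin{thm}\label{thm:list}
Let $c$ be positively filling. For a gap $(A,G)$ write $\omega=\omega(A,G)$, and let $A'$ be the maximal arc of $\omega\cap\LL$ following $A$. Let $C,C'$ be consecutive maximal arcs of $\omega\cap\bar\LL$ such that
\begin{equation}\label{eq:row}
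A\cap C=A'\cap C'=\emptyset\qquad\text{and}\qquad C'^-\in(G^-,G^+].
\end{equation}
Then $\{A,A',\bar C,\bar C'\}$ is a tetrahedron of $\widetilde\Delta$, with $(\ell_1,\ell_2,\ell_3,\ell_4)=(\bar C,A,A',\bar C')$. Every tetrahedron arises exactly once in this way.
\end{thm}

\begin{proof}
Put $K=A\cap A'$ and $L=C\cap C'$. Their complement in $S^1$ consists of $I=[C^+,A'^-]$ and $J=[A^+,C'^-]$. By the disjointness in \eqref{eq:row}, $A'^+$ and $C^-$ lie in $\intr J$, while $A^-$ and $C'^+$ lie in $\intr I$. So the four lines lie on the four sides of $I\times J$, in the stated positions.

Suppose a line $E$ lies in the interior of this box. Then $E\supset\cl K$ and $\bar E\supset\cl L$. Either $E\in\omega\cap\LL$ or $\bar E\in\omega\cap\bar\LL$, and both contradict Lemma \ref{lem:consec}. So we have a tetrahedron. It determines $A,C,C'$, and hence $G$, so there are no repetitions.

Conversely, take a maximal empty box $I\times J$, and name its vertices $\bar C,A,A',\bar C'$ as in the statement. Then $K=A\cap A'$ and $L=C\cap C'$ are the components of $S^1\setminus(I\cup J)$, and $A\cap C=A'\cap C'=\emptyset$. Let $(A,G)$ be the gap containing the points just before $C'^-=J^+$. The three points defining $\omega=\omega(A,G)$ are
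\[
A^-\in\intr I,\qquad A^+=J^-,\qquad \xi\in\intr J,
\]
where $\xi$ may be taken as close to $J^+$ as we like. Each of $A',C,C'$ contains at most one of them and differs from $\bar A$, so it belongs to $\omega$. It remains to verify the criterion of Lemma \ref{lem:consec} for $K$ and for $L$.

Suppose $E\in\omega\cap\LL$ contains $\cl K$. Since the box is empty, $E$ contains $\intr I$ or $\intr J$. Then it contains $A^+$ and one of $A^-,\xi$, which is impossible.

Suppose $E\in\omega\cap\bar\LL$ contains $\cl L$. We may assume $\xi\in E$. Again $E$ contains $\intr I$ or $\intr J$. In the first case $A^-\in E$. In the second case either $A^+\in E$, or $E^-=A^+$ and so $E=\bar A$. Each of these contradicts $E\in\omega$.
\end{proof}

\subsection{Full lifts}

Now let $\LL=\bar\LL$. Lift the $N$ sides of a chamber $\omega$ to intervals $A_i\subset\mathbb R$, in increasing order, with $A_{i+N}=A_i+1$. Define
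\[
f(i)=\max\{j:A_j^-<A_i^+\}.
\]
Then $f$ is nondecreasing, $f(i)>i$, and $f(i+N)=f(i)+N$. Call the side $A_i$ \emph{exposed} if $f^3(i)<i+N$.

\begin{lemma}\label{lem:exposed}
There is a gap $(A_i,G)$ with $\omega(A_i,G)=\omega$ if and only if $A_i$ is exposed. In that case $G=(A_{f(i)}^+,A_g^-)$, where $g$ is the least integer with $f(g)\ge i+N$.
\end{lemma}

\begin{proof}
No arc of $\omega$ contains both endpoints of $A_i$, and two chambers are equal as soon as one contains the other. So for $\xi\in G$, we have $\omega=\omega(A_i,G)$ exactly when no side of $\omega$ contains both $\xi$ and an endpoint of $A_i$.

Within $(A_i^+,A_{i+N}^-)$, the sides containing $A_i^+$ cover the points before $A_{f(i)}^+$, and the sides containing $A_{i+N}^-$ cover the points after $A_g^-$. So the condition on $\xi$ is $A_{f(i)}^+<\xi<A_g^-$. Every line crossing $A_i$ has one of its two arcs inside one of these sides. Hence this interval, if nonempty, is a single gap. It is nonempty if and only if $f^2(i)<g$, that is, $f^3(i)<i+N$.
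\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Apply Theorem \ref{thm:list} with $(A,A',C,C')=(A_i,A_{i+1},A_j,A_{j+1})$. By Lemma \ref{lem:exposed}, the second condition in \eqref{eq:row} reads $f^2(i)\le j$ and $j+1\le g$. The latter is equivalent to $f(j)<i+N$. These two inequalities already imply that $A_i$ is exposed.

The disjointness conditions in \eqref{eq:row} read
\[
f(i)<j,\qquad f(j)<i+N,\qquad f(i+1)\le j,\qquad f(j+1)\le i+N.
\]
The first and third follow from $f^2(i)\le j$. What remains is \eqref{eq:block}.
\end{proof}

\begin{rmk}\label{rmk:tsang}
Suppose $c$ has only double points and all polygons have at least four sides. A triangle bounded by lines would contain a triangular polygon, so no three lines cross pairwise. The lines crossing $A$ are therefore disjoint. So the gaps of $A$ correspond to the polygons $F$ adjacent to $A$ on its left, and their chambers are the $\omega_F$.

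An arc of $\omega_F$ containing the closed overlap of the arcs of two consecutive edges of $F$ would cross both. By Lemma \ref{lem:consec}, the sides of $\omega_F$ are thus the edge lines of $F$, oriented anticlockwise, and $f(i)=i+1$. For an $n$-gon, \eqref{eq:block} becomes $2\le j-i\le n-2$, giving $n(n-3)$ tetrahedra.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Here $\iota$ is the number of $\Gamma$-orbits of pairs of crossing unoriented lines, so a point with $p$ branches contributes $\binom p2$. Since $c$ fills, an Euler characteristic count gives $\iota\ge1-\chi(S)\ge3$.

A gap $(A,G)$ is determined by the oriented line $A$ and the crossing unoriented line that ends at $G^+$. So there are $4\iota$ orbits of gaps. The stabilizer of a chamber permutes its finitely many sides, so it is finite, hence trivial. Let $n_\omega$ be the number of exposed sides of $\omega$, and let $t_\omega$ be the number of its tetrahedra. Summing over orbits of chambers, Lemma \ref{lem:exposed} gives
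\[
\sum n_\omega=4\iota .
\]

If $(i,j)$ satisfies \eqref{eq:block} and $k=j+1$, then $f^2(i)<k<i+N$. Moreover $A_i$ is exposed, and so is $A_k$, because $f^3(k)\le f^2(i)+N<k+N$. Thus $t_\omega$ is at most the number of ordered pairs of exposed sides with $f^2(i)<k<i+N$.

If all sides are exposed, then $n_\omega=N\ge4$ and $i+3\le k\le i+N-1$. So $t_\omega\le n_\omega(n_\omega-3)$, and equality forces $f(i)=i+1$ for all $i$.

If some $A_s$ is not exposed, we claim that no pair occurs in both orders. Otherwise $f^2(i)<k$ and $f^2(k)<i+N$, and by symmetry we may take $i\le s<k$. Then
\[
s+N\le f^3(s)\le f(f^2(k))\le f(i)+N,
\]
so $s\le f(i)$ and $f(s)<k$. But now $f^3(s)\le f^2(k)<s+N$, a contradiction. Hence $t_\omega\le\frac12n_\omega(n_\omega-1)$ in this case.

In both cases $t_\omega\le n_\omega(4\iota-3)$, and summing proves the bound.

If equality holds, some chamber has $N=4\iota$ and $f(i)=i+1$. Its sides bound a compact $4\iota$-gon. No other line meets this polygon, because every other line has an arc inside a side. The complementary regions of $c$ have $\sum 2p\le\sum4\binom p2=4\iota$ corners in total, the sums being over the multiple points. So this polygon is the only region, and all multiple points are double. The converse follows from Remark \ref{rmk:tsang}.
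\end{proof}

In genus $g$, equality is attained by a chain of $2g$ simple curves.

\section{Geometricity}\label{sec:geom}

\subsection{Vectors and labels}

The manifolds in this section are hyperbolic, since the complement of the full lift of a filling collection of geodesics has a complete metric of finite volume. This holds for punctured surfaces too (\cite{FH13}, \cite{CR20}). A triangulation is \emph{geometric} if all its tetrahedra straighten to positively oriented ideal tetrahedra in this metric. This property is unaffected by finite covers. To disprove it, it suffices to find two coherently ordered tetrahedra whose cross ratios lie in opposite open half planes.

The universal cover of $M$ is a line bundle over the universal cover of $\GG\setminus\LL$, and its cusps are the lifts of the punctures. Fix an orientation of $\GG$, and note that all isometries of $\HH$ preserve it. For a cusp $x$, let $\mu_x\in\pi_1M$ be the positive meridian. This is a full turn about $x$, unless $x$ lies over a mirror, in which case it is the half turn lifting the reflection.

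Write $\ip\cdot\cdot$ for the determinant on $\mathbb C^2$. The holonomy of $\mu_x$ is parabolic, so it is represented by
\[
y\mapsto y-\ip xy\,x
\]
for a vector that is unique up to sign and that we also call $x$. A path between cusps $x$ and $y$ has the \emph{label} $\ip xy^2$, which is invariant under $\pi_1M$. Up to normalization, labels are the reciprocals of the crossing labels of Thistlethwaite and Tsvietkova \cite{TT14}.

Shimizu's lemma says that in a discrete subgroup of $\mathrm{PSL}_2\mathbb C$ containing $z\mapsto z+1$, every nonzero lower left entry has modulus at least $1$. Applied to $\mu_x$ and $\mu_y$, it gives
\begin{equation}\label{eq:shimizu}
|\ip xy|\ge1\quad\text{for distinct cusps }x,y.
\end{equation}
We also use the Pl\"ucker relation
\[
\ip x{x'}\ip y{y'}-\ip xy\ip{x'}{y'}+\ip x{y'}\ip{x'}y=0,
\]
and the cross ratio
\[
Z(x,x',y,y')=\frac{\ip xy\ip{x'}{y'}}{\ip x{x'}\ip y{y'}}.
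\]

For distinct $P,P'\in\HH$, let $U(P,P')\subset\GG$ be the open disc of geodesics having $P$ strictly on their left and $P'$ strictly on their right. If it contains no line, then a lift of it to the universal cover of $\GG\setminus\LL$ assigns a cusp to each line on its boundary.

\begin{lemma}\label{lem:lune}
Suppose $U=U(P,P')$ contains no line. Suppose the vertices of a tetrahedron lie on $\partial U$, two passing through $P$ but not $P'$, and two through $P'$ but not $P$. Then the cusps assigned to them by a lift of $U$ span a lift of the tetrahedron.
\end{lemma}

\begin{proof}
Let $R$ be the box of the tetrahedron. The paths $s\mapsto sR$ of Lemma \ref{lem:product} join its center to its four vertices. They project into $\intr R$, since the geodesic tangent to $v$ lies in $\intr R(v,r)$. So a lift of $\intr R$ gives the vertices of a lifted tetrahedron.

In the hyperboloid model, represent an oriented geodesic by a linear functional that is positive on its left. Then $U$ and $R$ are convex. The sum of the four vertices lies in $U\cap\intr R$, and so do the open segments joining it to each vertex. So lifts of $U$ and $\intr R$ that agree at this point assign the same four cusps.
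\end{proof}

\subsection{Montesinos links}

Let $\Gamma$ be generated by the reflections in a triangle $P_1P_2P_3$ with angles $\frac\pi p,\frac\pi q,\frac\pi r$, where $p,q,r\ge7$. Let $\LL$ be the set of oriented mirrors. Draw the geodesic $P_1P_2$ horizontally, with $P_1$ on the left. For $0\le i\le p$, let $x_i$ be the line through $P_1$ in direction $\frac{i\pi}p$. For $0\le j\le q$, let $y_j$ be the line through $P_2$ in direction $\frac{j\pi}q$. Thus $x_0=y_0$ and $x_p=y_q$ as lines.

\begin{lemma}\label{lem:grid}
For $1\le i\le p-2$ and $1\le j\le q-2$, the quadruples $(x_i,x_{i+1},y_j,y_{j+1})$ are coherently ordered tetrahedra of $\widetilde\Delta$.
\end{lemma}

\begin{proof}
Each tile has area greater than $\frac\pi2$, so any triangle bounded by mirrors is a single tile. Hence for $0<i<p$ and $0<j<q$, the lines $x_i$ and $y_j$ cross only when $(i,j)$ is $(1,q-1)$ or $(p-1,1)$. In the stated range, $x_i$ therefore misses $y_j$ and $x_{i+1}$ misses $y_{j+1}$. So the four lines lie on the four sides of the box $[x_i^-,y_{j+1}^-]\times[y_j^+,x_{i+1}^+]$, in positions independent of $i$ and $j$.

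A line $m$ in the interior of this box would cross the geodesic $P_1P_2$. It cannot do so between $P_1$ and $P_2$, as that segment is an edge of the tiling. It cannot pass through $P_1$, as it would lie between $x_i$ and $x_{i+1}$. If it crosses to the left of $P_1$, it meets the rays from $P_1$ to $x_{i+1}^+$ and to $x_i^-$. This forms a triangle which is cut by the mirror $P_1P_2$, which is impossible. The same arguments apply at $P_2$, so the box is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nongeom}(1)]
Take any sequence of triples with $\min(p,q,r)\to\infty$. We show that along a subsequence, the tetrahedra of Lemma \ref{lem:grid} with $(i,j)=(1,1)$ and $(i,j)=(4,4)$ straighten with opposite orientations. This suffices.

\emph{Step 1: The equations.} Lift $U=U(P_1,P_2)$, and use it to regard the $x_i$ and $y_j$ as cusps, and so as vectors. The boundary of $U$ consists of two arcs from $x_0$ to $x_p$, one through the $x_i$ and one through the $y_j$. The reflection in $x_i$ exchanges $x_{i-1}$ and $x_{i+1}$, and $U$ lies on opposite sides of its two boundary arcs. So for a suitable orientation of $\GG$, the half turn $\mu_{x_i}$ takes the cusp $x_{i+1}$ to $x_{i-1}$, while $\mu_{y_j}$ takes $y_{j-1}$ to $y_{j+1}$.

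We can therefore choose signs so that $x_0=y_0$, $x_p=\pm y_q$, and
\begin{align*}
x_{i-1}+x_{i+1}&=\alpha x_i,& \alpha&=\ip{x_i}{x_{i+1}},\\
y_{j-1}+y_{j+1}&=\beta y_j,& \beta&=-\ip{y_j}{y_{j+1}},
\end{align*}
where $\alpha$ and $\beta$ are constants with nonnegative real part.

The arcs between consecutive mirrors in the pencil of geodesics through $P_1$ are all equivalent under $\Gamma$, and $\alpha^2$ is their label. Likewise $\beta^2$ is the label at $P_2$. Let $\gamma^2$ be the label at $P_3$. The lines $x_1$ and $y_{q-1}$ are consecutive at $P_3$, and the arc between them lies in $U$. So
\begin{equation}\label{eq:gamma}
\ip{x_1}{y_{q-1}}=\pm\gamma .
\end{equation}

Write $\alpha=\zeta+\zeta^{-1}$ with $|\zeta|\ge1$, and put $[k]_\alpha=\zeta^{k-1}+\zeta^{k-3}+\dots+\zeta^{1-k}$. Then
\[
x_k=[k]_\alpha x_1-[k-1]_\alpha x_0,\qquad \ip{x_i}{x_{i+k}}=\alpha[k]_\alpha .
\]
Let $W=|\ip{x_0}{x_p}|$. Computing it along both boundary arcs of $U$, and repeating the argument for the edge $P_1P_3$, we get
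\[
W=|\alpha[p]_\alpha|=|\beta[q]_\beta|=|\gamma[r]_\gamma| .
\]
The Pl\"ucker relation for $x_0,x_1,y_{q-1},y_q$, together with \eqref{eq:gamma}, gives
\begin{equation}\label{eq:pl}
|\alpha[p-1]_\alpha|\,|\beta[q-1]_\beta|\le|\alpha\beta|+W|\gamma| .
\end{equation}

\emph{Step 2: Bounds.} Let $\kappa\geq1$ be the largest of the three values of $|\zeta|$ belonging to $\alpha,\beta,\gamma$. Since $[p]_\alpha=\zeta[p-1]_\alpha+\zeta^{1-p}$, each factor on the left of \eqref{eq:pl} is at least $(W-2)/\kappa$. If $W>6\kappa^3$, this would give
\[
\tfrac49W^2<(W-2)^2\le4\kappa^4+2\kappa^3W<\tfrac19W^2+\tfrac13W^2,
\]
which is absurd. So $W\le6\kappa^3$.

Let $n\in\{p,q,r\}$ be the order of a vertex at which $|\zeta|=\kappa$. By \eqref{eq:shimizu} we have $|\alpha|,|\beta|,|\gamma|\ge1$, so
\[
\kappa^n-1\le|\zeta^n-\zeta^{-n}|\le2\kappa W\le12\kappa^4 .
\]
Hence $\kappa\to1$, the numbers $W$ are bounded, and $\alpha$ accumulates only on $[0,2]$.

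If $\alpha\to2\cos\theta$ with $0<\theta\le\frac\pi2$ along a subsequence, then $\ip{x_0}{x_k}\to2\cot\theta\sin k\theta$. For a suitable fixed $k\geq1$ this contradicts \eqref{eq:shimizu}. So $\alpha\to2$, and similarly $\beta\to2$ and $\gamma^2\to4$.

\emph{Step 3: The limit.} Conjugate so that $x_0=(1,0)$ and $x_p$ has first coordinate $0$. Then $x_p$ is bounded. The numbers $[p]_\alpha$ and $[p-1]_\alpha$ are bounded, and the former is bounded away from $0$ because $W\geq1$. So $x_1$ is bounded, and likewise $y_1$. Pass to a subsequence along which all of these converge. For fixed $i$ and $j$ we get
\[
x_i\to x_0+ie,\qquad y_j\to x_0+je',
\]
where $\ip{x_0}e=2$ and $\ip{x_0}{e'}=-2$. Put $w=-\frac12\ip e{e'}$, so that for all $s,t\in\mathbb C$,
\begin{equation}\label{eq:pair}
\ip{x_0+se}{x_0+te'}=-2(s+t+wst).
\end{equation}

The identity $[p]_\alpha^2-\alpha[p]_\alpha[p-1]_\alpha+[p-1]_\alpha^2=1$ shows that $([p]_\alpha,[p-1]_\alpha)\to\pm(s,s-1)$ for some $s\ne0$. The same holds for $\beta$ and $q$, with some $t\neq0$ in place of $s$. Hence
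\[
x_p\to\pm(x_0+se),\quad y_q\to\pm(x_0+te'),\quad y_{q-1}\to\pm(x_0+(t-1)e').
\]
Now $x_p=\pm y_q$ and \eqref{eq:gamma} give
\[
s=\pm t,\qquad s+t+wst=0,\qquad t+w(t-1)=\pm1 .
\]

If $s=-t$, then $w=0$ and $t=\pm1$. So $\ip{y_1}{y_q}\to0$ or $\ip{x_1}{x_p}\to0$, contrary to \eqref{eq:shimizu}. Therefore $s=t=-2/w$, and the last equation becomes $w^2+3w+2=0$ or $w^2+w+2=0$. The roots $w=-2$ and $w=-1$ would give $\ip{x_1}{y_1}\to0$ and $\ip{x_2}{y_2}\to0$ respectively. So $w^2+w+2=0$, and $w$ is not real.

By \eqref{eq:pair},
\begin{align*}
Z(x_1,x_2,y_1,y_2)&\to-(2+w)(4+4w)=-8w,\\
Z(x_4,x_5,y_4,y_5)&\to-(8+16w)(10+25w)=720+40w .
\end{align*}
By Lemma \ref{lem:lune} these are the cross ratios of our two tetrahedra, and the limits lie in opposite open half planes.
\end{proof}

\subsection{Higher genus surfaces}

Let $c$ consist of the six curves of the integer grid on the torus $\mathbb R^2/(3\mathbb Z)^2$, and let $Q=[0,1]^2$. For $k\ge2$, let $S_k$ be the orbifold with a cone point of order $k$ at the center of each of the other eight squares. In its universal cover, the complementary regions of $c$ are $4k$-gons and pairwise nonadjacent squares.

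The dual square complex is therefore CAT(0). So the lifted curves are embedded, two of them cross at most once, and no three cross pairwise. No two have the same endpoints, since they would bound a strip of squares. The order of the crossings along each lifted curve is then dictated by the endpoints, so straightening $c$ to geodesics does not change the diagram. Thus any closed surface covering $S_k$ satisfies the hypotheses in Theorem \ref{thm:nongeom}(2).

\begin{proof}[Proof of Theorem \ref{thm:nongeom}(2)]
We show that the veering triangulation of $M_k=T^1S_k\setminus\full$ is not geometric for large $k$. Let $M_\infty$ be the corresponding manifold with punctures in place of the cone points. Then $M_k$ is a Dehn filling of $M_\infty$ along slopes that meet the fibers $k$ times. By Thurston's Dehn surgery theorem \cite{Thu79}, the holonomies of the $M_k$ converge, up to conjugation, to that of $M_\infty$. In particular, the cross ratio of any four fixed cusps converges.

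We define vectors and labels in $M_\infty$ as before. Here a meridian is oriented by the orientation of $M_\infty$ and the direction of its component of $\full$. The dihedral group $D_4$ of $Q$ preserves both. The flip $v\mapsto-v$ preserves the first and reverses the second, so it inverts meridians and multiplies vectors by $\sqrt{-1}$. By Mostow rigidity, labels are invariant under $D_4$ and under the flip.

\emph{Step 1: Coordinates at a punctured face.} Let $F$ be a punctured square. Fix a component of the preimage of $T^1F$ in the universal cover of $M_\infty$. Let $h$ be the lift of the flip that turns its fibers by $+\pi$. Let $a_i$, $i\in\mathbb Z$, be cusps on its boundary lying over the successive edges of $F$, oriented anticlockwise, with $a_{i+1}$ reached from $a_i$ by turning through the exterior angle. The fiber over the $i$th corner meets $a_i,a_{i+1},ha_i,ha_{i+1}$ in this order.

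The fiber $h^2$ is peripheral, so we may normalize $h$ to act as $z\mapsto z+1$. Write
\[
a_i=s_i\,(z_i,1),\qquad ha_i=\sqrt{-1}\,s_i\,(z_i+1,1),\qquad \lambda_i=z_{i+1}-z_i\neq 0,1 .
\]
The deck transformation taking each $a_i$ to $a_{i+4}$ commutes with $h$, so it is a translation. Hence $\lambda_{i+4}=\lambda_i$, and $\Sigma=\lambda_0+\dots+\lambda_3$ is nonzero. We read off three kinds of labels.
\begin{itemize}
\item[(a)] A half fiber over the $i$th edge has label $-s_i^4$. The flip exchanges the two half fibers, so $s_i^4$ depends only on the edge of the grid.
\item[(b)] The fiber over a vertex consists of four arcs, one for each quadrant. The flip shows that opposite quadrants have the same label. At the $i$th corner of $F$, the quadrant of $F$ has label $-s_i^2s_{i+1}^2(1-\lambda_i)^2$, and the adjacent quadrants have label $s_i^2s_{i+1}^2\lambda_i^2$.
\item[(c)] A vector field along the $i$th edge and transverse to it, pointing into $F$, is a path from $ha_{i-1}$ to $a_{i+1}$. Its label is $-s_{i-1}^2s_{i+1}^2(\lambda_{i-1}+\lambda_i-1)^2$.
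\end{itemize}

\emph{Step 2: For $F=[1,2]^2$, the $\lambda_i$ are not all real multiples of each other.} The vertex $(2,2)$ is fixed by the quarter turn in $D_4$, so its four quadrants have the same label. By (b), the value of $\lambda_i$ at this corner is $\frac12(1\pm\sqrt{-1})$, whose square is purely imaginary. Let $\lambda$ be the value at the corner $(1,1)$. It suffices to show that $\operatorname{Re}\lambda^2\ne0$.

Consider the face $F'=[1,2]\times[0,1]$, which shares an edge with $Q$. The reflection in $y=\frac12$ has a lift that conjugates the map $h$ of $F'$ to its inverse and reverses the order of the edges of $F'$. This lift acts by $z\mapsto\text{const}-z$. So the two corners of $F'$ on the shared edge have the same value $\lambda'$. Applying (b) to $F$ and to $F'$ at the vertex $(1,1)$ gives
\[
\frac{\lambda'}{1-\lambda'}=\pm\frac{1-\lambda}{\lambda}.
\]
With $d=2\lambda-1$, this says that $2\lambda'-1$ is $-d$ or $-1/d$.

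The eight edges leaving $Q$ from its vertices are equivalent under $D_4$. By (a) they have a common value $H$ of $s_i^4$. By (b), the two labels at a vertex of $Q$ are $\pm H\lambda^2$ and $\pm H(1-\lambda)^2$. By (c) applied to $F'$, a transverse field along an edge of $Q$ has label $\pm H(2\lambda'-1)^2$.

The vectors over $Q$ pointing into the northeast quadrant form a contractible set. It is adjacent to four cusps, one over each edge of $Q$. These are joined by the northeast arcs over the four vertices and by two transverse fields. The Pl\"ucker relation for the four cusps gives
\[
\lambda^2\pm(1-\lambda)^2=\pm(2\lambda'-1)^2 .
\]
In other words, one of $d$ and $\frac12(1+d^2)$ equals one of $\pm d^{2}$ and $\pm d^{-2}$. The solutions are
\[
d=0,\qquad d^6=1,\qquad d^2\in\Big\{-\tfrac13,\,-2,\,\tfrac{-1\pm\sqrt{-7}}2\Big\}.
\]
We evaluate $4\operatorname{Re}\lambda^2=1+2\operatorname{Re}d+\operatorname{Re}d^2$ in each case. For $d^2=0,-\frac13,-2$ it is $1,\frac23,-1$. For $d^6=1$ it is $2\operatorname{Re}d\,(1+\operatorname{Re}d)$, which vanishes only at $d=-1$, and this is excluded because $\lambda\ne0$. In the last case it is $\frac12+2\operatorname{Re}d$ with $(\operatorname{Re}d)^2=\frac14(2\sqrt2-1)$, which is again nonzero.

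\emph{Step 3: Two tetrahedra.} Keep $F=[1,2]^2$. By Remark \ref{rmk:tsang}, the corners $i$ and $j$ of the corresponding $4k$-gon give a tetrahedron whenever $2\le j-i\le4k-2$. We claim that it lifts to
\[
(a_i,\ a_{i+1},\ h^{-1}a_j,\ h^{-1}a_{j+1}).
\]
To see this, draw the $4k$-gon in the Klein model, and measure directions from the diagonal running from corner $j$ to corner $i$. By convexity, if the directions of $a_i,a_{i+1}$ are taken in $(0,\pi)$, then those of $a_j,a_{j+1}$ lie in $(\pi,2\pi)$. The vectors along the diagonal with direction in $(0,\pi)$ parametrize a disc $U$ as in Lemma \ref{lem:lune}, and the claim follows. These quadruples are coherently ordered by Theorem \ref{thm:list}.

In $M_\infty$, their cross ratios are
\[
Z_{i,j}=\frac{(z_j-z_i-1)(z_{j+1}-z_{i+1}-1)}{\lambda_i\lambda_j},
\qquad\text{so}\qquad
\lim_{m\to\infty}\frac{m^2}{Z_{i,j+4m}}=\frac{\lambda_i\lambda_j}{\Sigma^2}.
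\]
The sixteen numbers $\lambda_i\lambda_j/\Sigma^2$ with $0\le i,j\le3$ add up to $1$, and by Step 2 they are not all real. So their imaginary parts take both signs. Fix $m$ large enough that two of the $Z_{i,j+4m}$ lie in opposite open half planes. The same is then true in $M_k$ for all large $k$.
\end{proof}

\section{Discussion and further questions}\label{sec:q}

The thresholds in Theorem \ref{thm:nongeom} come from limiting arguments and are not explicit. We have not determined exactly which triples $(p,q,r)$ give geometric triangulations, and we have not treated Montesinos links with four or more tangles. The recursions in Section \ref{sec:geom} may be a starting point for both problems.

Theorem \ref{thm:bound} has no counterpart from below here. In the setting of Remark \ref{rmk:tsang}, we have $\sum(n-4)=4|\chi(S)|$ over the polygons, and $n(n-3)=9(n-4)+(n-6)^2$. So there are at least $36|\chi(S)|$ tetrahedra, with equality for the hexagonal decompositions that Tsang uses for his Markov partitions. We do not know whether this lower bound holds for all filling multicurves.

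\begin{thebibliography}{FTW20}

\bibitem[Ago11]{Ago11} I. Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. 560 (2011), 1--17.

\bibitem[BPS98]{BPS98} D. Bayer, I. Peeva, and B. Sturmfels, \emph{Monomial resolutions}, Math. Res. Lett. 5 (1998).

\bibitem[CR20]{CR20} T. Cremaschi and J. A. Rodr\'iguez-Migueles, \emph{Hyperbolicity of link complements in Seifert-fibered spaces}, Algebr. Geom. Topol. 20 (2020).

\bibitem[DL19]{DL19} P. Dehornoy and L. Liechti, \emph{Divide monodromies and antitwists on surfaces}, preprint, 2019.

\bibitem[FH13]{FH13} P. Foulon and B. Hasselblatt, \emph{Contact Anosov flows on hyperbolic 3-manifolds}, Geom. Topol. 17 (2013).

\bibitem[FTW20]{FTW20} D. Futer, S. J. Taylor, and W. Worden, \emph{Random veering triangulations are not geometric}, Groups Geom. Dyn. 14 (2020).

\bibitem[Gu\'e16]{Gue16} F. Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. 9 (2016).

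\bibitem[HIS16]{HIS16} C. D. Hodgson, A. Issa, and H. Segerman, \emph{Non-geometric veering triangulations}, Exp. Math. 25 (2016).

\bibitem[LMT23]{LMT23} M. P. Landry, Y. N. Minsky, and S. J. Taylor, \emph{Flows, growth rates, and the veering polynomial}, Ergodic Theory Dynam. Systems 43 (2023).

\bibitem[Mat07]{Mat07} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, second edition, Springer, 2007.

\bibitem[PS26]{PS26} A. Parlak and H. Segerman, \emph{Drilling veering triangulations with applications to pseudo-Anosov flows}, arXiv:2610.12302.

\bibitem[Sag95]{Sag95} M. Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995).

\bibitem[Thu79]{Thu79} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Tsa23a]{Tsa23} C. C. Tsang, \emph{Veering branched surfaces, surgeries, and geodesic flows}, New York J. Math. 29 (2023), 1425--1495; arXiv:2203.02874.

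\bibitem[Tsa23b]{TsaTh} C. C. Tsang, \emph{Veering triangulations and pseudo-Anosov flows}, Ph.D. thesis, University of California, Berkeley, 2023.

\bibitem[Tsa26]{Tsa26} C. C. Tsang, \emph{Legendrian position of veering triangulations}, arXiv:2604.06690.

\bibitem[TT14]{TT14} M. Thistlethwaite and A. Tsvietkova, \emph{An alternative approach to hyperbolic structures on link complements}, Algebr. Geom. Topol. 14 (2014).

\end{thebibliography}

\end{document}
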